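\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Transferability of the slip length in a dense layered fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the boundary conditions at a fluid--solid interface from the
linearized Enskog equation, at finite density and with molecular layering at
the wall. We prove that a slip length exists, and that a single Couette
profile fixes the effect of the wall on the bulk of any steady planar flow,
with an error exponentially small in the channel width. The same holds for
heat conduction. We obtain the exact finite-width difference between the
Couette and gravity-driven slip lengths, and an explicit lower bound on slip
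in terms of the equilibrium structure of the fluid.
\end{abstract}

\maketitle

This paper asks whether the slip length $\zeta$ of a fluid on a solid is a
property of the interface alone. A continuum calculation can use $\zeta$ only
if the value measured in one flow applies in another. For a dilute gas the
matter is well understood. Maxwell's estimate \cite{Maxwell} has been followed
by variational principles \cite{Cercignani}, by a rigorous theory of the
kinetic boundary layer \cite{BCN}, and by a second-order slip theory whose
coefficients follow from reciprocity \cite{Sone,TH}. A dense fluid, however,
forms layers at the wall, and its collisions carry momentum across a finite
distance. Cieplak, Koplik and Banavar \cite{CKB} found by molecular dynamics
(MD) that Couette and gravity-driven flows give the same $\zeta$ in channels
of different widths, and they linked its value to the layers. Other work
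introduces a hydrodynamic wall position as a second parameter \cite{BB}, which
simulations place at the Gibbs dividing plane \cite{Herrero}. Statistical
mechanical derivations of the slip condition assume a separation of scales or
a simple form for the flow near the wall \cite{BB,Camargo,NS}. The kinetic
theory of layered fluids has been treated by gradient expansions and local
viscosity models \cite{Davis}, or solved numerically \cite{numerics}. We know
of no proof in that theory that $\zeta$ exists and is transferable, and of no
rigorous bound on it.

\vspace*{0.3cm}

Here we give such a proof for the linearized Enskog equation, with no
expansion in density or in gradients. The wall affects the center of a channel
of width $L$ only through one function, its half-space Couette profile. This
holds for an arbitrary distribution of the driving force, including a force
concentrated inside the layers, and the error is exponentially small in $L$.
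Thermal slip obeys the same law. The result also shows where the conclusion of
Ref.~\cite{CKB} must be corrected: gravity-driven flow has the apparent slip
length $\zeta+2\beta/L$, with $\beta$ given by a sum rule. We then bound
$\zeta$ from below by an explicit functional of the equilibrium one- and
two-particle densities. For nearly specular walls we derive the dependence of
slip on the contact density, and prove that the hydrodynamic wall tends to the
Gibbs plane.

\vspace*{0.3cm}

We consider hard spheres whose centers lie between two identical walls,
$0<z<L$. The diameter, the mass and $k_BT$ are set to one. Each wall exerts a
bounded normal force $F(z)$ of finite range $d\ge1$. Within this range it may
also relax molecules to its own Maxwellian at a bounded rate $\gamma(z)\ge0$,
a standard model for the drag on adsorbed layers \cite{Borman}. The fluid
obeys the Enskog equation with any symmetric pair factor, for example that of
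the revised theory \cite{vBE}. Let $\rho(z)$ be the equilibrium density. Let
$\rho_2(z,z_*)$ be the equilibrium pair density at contact, where $z_*=z+k_z$
and ${\bf k}$ is the unit vector between the centers. It is zero if either
center is outside the fluid. Equilibrium requires
\begin{equation}
\frac{d\rho}{dz}=F\rho-G,\qquad G(z)=\int d{\bf k}\,k_z\,\rho_2 .
\label{ybg}
\end{equation}
We make three assumptions about this static structure. Inside the fluid,
$\rho$ and $\rho_2$ lie between positive constants. Next to a single wall they
tend exponentially to bulk values $\rho_b$ and $\rho_{2b}$. In each half of
the channel they differ from the single-wall functions by an amount that is
uniformly exponentially small in $L$. The layering may be arbitrarily strong.
Below, $C$, $c$ and $\mu$ are positive constants that are independent of $L$
and may change from line to line.

\vspace*{0.3cm}

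Write the distribution as $\rho M(1+h)$, where $M$ is the unit Maxwellian.
Brackets $\av{\cdot}$ denote Maxwellian averages over all velocities present,
and $(\psi,h)=\int dz\av{\psi h}$. We treat two problems together. In the
\emph{flow problem} the upper wall moves with speed $U$ and a force density
$f(z)$ acts, both along $x$. Then $h$ is odd in $v_x$ and even in $v_y$, and
we set $e=v_x$. In the \emph{heat problem} $U$ is the excess temperature of
the upper wall and $f$ is a heat supply. Then $h$ is even in $v_x$ and $v_y$,
and $e=(v^2-3)/2$. In both problems the source term is $feM/\av{e^2}$, and
$u_h=\av{eh}/\av{e^2}$ is the velocity or the temperature.

In the heat problem impermeability gives $\av{v_zh}=0$. A density
perturbation, together with the change it makes in the pair factor, adds only
multiples of $v_zM$ to the kinetic equation. We therefore remove it from $h$
and project out the $v_z$ component of the equation, which only determines
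that perturbation. Thus in both problems $h$ and all test functions $\psi$ are
orthogonal to $1$ and $v_z$ at each $z$. All operators are understood to be
projected accordingly.

A collision exchanges the normal velocities $a={\bf k}\cdot{\bf v}$ and
$b={\bf k}\cdot{\bf v}_*$. Put $\hat h=h(z,{\bf v})+h(z_*,{\bf v}_*)$, and let
a prime denote the value after the exchange. The linearized collision term,
tested with $\psi$, is
$\frac12\int dz\,d{\bf k}\,\rho_2\av{(a-b)_+\hat h(\hat\psi'-\hat\psi)}$.
By Eq.~(\ref{ybg}) the streaming term is $M(\rho\cT-Gv_z)h$, with
$\cT=v_z\partial_z+F\partial_{v_z}$. Since $\av h=\av\psi=0$, we also have
\begin{equation}
\tfrac14\int dz\,d{\bf k}\,\rho_2\av{(a-b)\hat h\hat\psi}
=\tfrac12(\psi,Gv_zh).
\label{aux}
\end{equation}
On using $2(a-b)_+=|a-b|+(a-b)$, streaming minus collisions becomes
$D(\psi,h)+(\psi,\cA h)$, where
\begin{align}
D(\psi,h)&=\tfrac18\int dz\,d{\bf k}\,\rho_2
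\av{|a-b|(\hat\psi'-\hat\psi)(\hat h'-\hat h)},\label{D}\\
(\psi,\cA h)&=(\psi,\rho\cT h-\tfrac12Gv_zh)
+\tfrac14\int dz\,d{\bf k}\,\rho_2\av{(a-b)\hat h'\hat\psi}.\label{A}
\end{align}
The last term is antisymmetric in $\psi$ and $h$. Integration by parts with
Eq.~(\ref{ybg}) then gives
\begin{equation}
(\psi,\cA h)+(h,\cA\psi)=\big[\rho\av{v_z\psi h}\big]_0^L .
\label{green}
\end{equation}
Because $\hat e'=\hat e$, we have $D(\psi,e)=0$ and, by Eq.~(\ref{aux}),
$\cA e=0$. Let $h^\pm$ be the parts of $h$ that are even and odd in $v_z$. In
either problem, reversing $v_z$ is the same up to a sign as reversing
${\bf v}$. Hence $D$ does not couple the two parities, and $\cA$ exchanges
them.

At a resting wall the emitted $h$ is obtained from the mirror image of the
incident $h$ by a scattering operator $R$. We take $R$ to conserve mass, to
obey detailed balance, and to commute with reflections of $v_x$ and $v_y$. It
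is then a self-adjoint contraction for the weight $|v_z|M$, with $R1=1$. We
assume that $1+R$ is invertible. The wall condition reads $h^-=-Kh^+$ for
$v_z>0$, where $K=(1-R)(1+R)^{-1}\ge0$ and $K1=0$. The lower wall is described
by the form
\begin{equation}
W_0(\psi,h)=\rho(0)\av{|v_z|\psi^+Kh^+}_{z=0}
+\int_0^d dz\,\gamma\rho\av{\psi h},
\end{equation}
the upper wall by its mirror image $W_L$, and $W=W_0+W_L$. We assume that $Ke$
grows at most polynomially and that $\lambda=W_0(e,e)>0$. Maxwell's wall, with
a diffuse fraction $0<\alpha\le1$, is an example. By Eq.~(\ref{green}) the
steady problem has the weak form
\begin{equation}
B(\psi,h)\equiv D(\psi,h)+W(\psi,h)+(\psi^-,\cA h^+)-(h^-,\cA\psi^+)
=\int dz\,fu_\psi+UW_L(\psi,e).
\label{weak}
\end{equation}
This even--odd formulation is adapted from radiative transfer \cite{Egger}. By
a solution we mean a solution of Eq.~(\ref{weak}) in the energy space defined
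below. We abbreviate $D(h,h)$ to $D(h)$, and likewise for $W$.

\vspace*{0.3cm}

Our main result concerns $\bar u(z)$, the average of $u_h$ over a slab of
fixed width centered at $z$, as recorded in a simulation.
\emph{The problem has a unique solution. There are a length $\zeta$ and a
profile $\phi(z)$, determined by the fluid and a single wall, and an even
kernel $S(z)$, determined by the bulk fluid and the slab width, such that for
large $L$ and $L/4\le z\le3L/4$}
\begin{equation}
\bar u(z)=U\frac{z+\zeta}{L+2\zeta}
+A_-\!\int_0^z\!\phi(y)f(y)\,dy
+A_+\!\int_z^L\!\phi(L-y)f(y)\,dy
+\int_0^L\! S(z-y)f(y)\,dy+\epsilon ,
\label{main}
\end{equation}
\emph{where}
\begin{equation}
A_-=\frac{L-z+\zeta}{\eta(L+2\zeta)},\qquad
A_+=\frac{z+\zeta}{\eta(L+2\zeta)},\qquad
|\epsilon|\le Ce^{-\mu L}\big(|U|+\|f\|_{L^2}\big).
\label{coef}
\end{equation}
\emph{Here $\eta$ is the bulk Enskog viscosity, or the thermal conductivity in
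the heat problem. The functions $\phi(z)-z-\zeta$ and $S(z)$ decay
exponentially, in mean square over unit intervals. For $f=0$ the stress, or
heat flux, is $\tau=\eta U/(L+2\zeta)+O(e^{-\mu L}U)$.}

\vspace*{0.3cm}

The proof rests on the fact that, at finite density, the collisional
dissipation $D$ controls both the departure from local equilibrium and the
spatial variation of $u_h$. For an interval $I$, let $D_I$ be the part of $D$
with both centers in $I$, and define
\begin{gather*}
\|h\|_I^2=\int_Idz\av{(1+|v|)h^2},\qquad
\|h\|_{*I}^2=\int_Idz\av{(1+|v|)^{-1}h^2},\\
N_I(h)^2=\|h\|_I^2+\|\cT h^+\|_{*I}^2,\qquad
\cE_I(h)=D_I(h)+\|\cA h^+\|_{*I}^2 .
\end{gather*}
We write $N_j$ for $N_{[j,j+1]}$, and omit $I$ when it is the whole fluid.
Since $|a-b|\le|v|+|v_*|$, the collision terms in Eqs.~(\ref{D}) and (\ref{A})
are bounded by $C\|\psi\|\,\|h\|$. They couple only points at most one
diameter apart.

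Fix $z$, ${\bf k}$, $a$ and $b$. The changes of $h$ for the two partners then
depend on independent tangential velocities, so the mean square of their sum
is at least the sum of their variances. Let $V_{\bf k}(z)$ be the average over
$a$ and $b$ of $|a-b|$ times the variance for the partner at $z$. Then
$D(h)\ge\frac14\int dz\,d{\bf k}\,\rho_2V_{\bf k}$. If $h$ does not depend on
$z$, the two conditional means cancel and equality holds. This identifies
$\frac14\int d{\bf k}\,V_{\bf k}$ as $\av{h\cL h}$, where $\cL$ is the
linearized Boltzmann operator for hard spheres at unit density. As
$V_{\bf k}=V_{-\bf k}$,
\begin{equation}
D(h)\ge\int dz\,n(z)\av{h\cL h},\qquad
n(z)=\tfrac12\inf_{\bf k}\big[\rho_2(z,z+k_z)+\rho_2(z,z-k_z)\big].
\label{local}
\end{equation}
The same bound holds for $D_I$, with a positive constant in place of $n$,
whenever $|I|\ge2$. Indeed, one of $z\pm k_z$ then lies in $I$. It is known
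\cite{Mouhot} that $\av{h\cL h}\ge c\av{(1+|v|)h^2}$ for $h$ orthogonal to
$1$, ${\bf v}$ and $v^2$. Therefore
\begin{equation}
\|h^-\|_I^2\le\|h-u_he\|_I^2\le CD_I(h).
\label{gap}
\end{equation}
The triangle inequality now gives $D_I(u_he)\le CD_I(h)$. Direct substitution
in Eq.~(\ref{D}) shows that $D_I(u_he)$ is at least
$c\iint[u_h(z)-u_h(z_*)]^2dz\,dz_*$, taken over pairs in $I$ with
$|z-z_*|<1/2$. Cover $I$ by overlapping intervals of length $1/2$. For
$2\le|I|\le10$ we find a number $s$ with $\|h-se\|_I^2\le CD_I(h)$. Since
$\cA e=0$ and $\cA-\rho\cT$ is bounded and of unit range,
\begin{equation}
N_J(h-se)^2\le C\cE_I(h)
\label{poincare}
\end{equation}
whenever $I$ contains all the fluid within unit distance of $J$. Let $s_j$ be
the number belonging to the fluid in $[j-2,j+3]$. Comparison on overlaps gives
$|s_{j+1}-s_j|^2\le C\cE_{[j-2,j+4]}(h)$. By the Schwarz inequality,
\begin{equation}
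N_j(h-s_0e)\le C(1+|j|)^{1/2}\cE(h)^{1/2}.
\label{chain}
\end{equation}

The wall controls $s_0$. Multiply $\cT[(h^+)^2]$ by
$(1-z)v_z(1+v^2)^{-1/2}M$ and integrate by parts over $0<z<1$ and ${\bf v}$.
This gives
\begin{equation}
\av{v_z^2(1+v^2)^{-1/2}(h^+)^2}_{z=0}\le CN_0(h)^2 .
\label{trace}
\end{equation}
In the heat problem, $h^+$ on the left is to be replaced by
$h^+-\av{v_z^2h^+}-\int_0^zF\av{v_z^2h^+}dz$. The full streaming derivative of
this function is the projected $\cT h^+$, and $K$ annihilates the added terms.
In both problems it follows that $|W_0(e,h)|\le CN_{[0,d]}(h)$. Applying this
to $h-s_0e$, we obtain
\begin{equation}
|s_0|\le|W_0(e,h)|/\lambda+C\cE(h)^{1/2}\le C[\cE(h)+W(h)]^{1/2}.
\label{anchor}
\end{equation}

\vspace*{0.3cm}

These estimates give solvability in the channel, in the half-space with one
wall, and in the unbounded uniform fluid. Take functions that are smooth in
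$z$, polynomial in ${\bf v}$, and equal to a constant multiple of $e$ near
each infinite end. The energy space is their completion in the norm
$(\cE+W)^{1/2}$, taken modulo $e$ if there is no wall. For any bounded linear
functional $\ell$, the equation $B(\psi,h)=\ell(\psi)$ has a unique solution,
of norm at most $C\|\ell\|$. To see this, note from Eq.~(\ref{gap}) that $D+W$
is equivalent to $\|\cdot\|^2$ on odd functions. The odd tests therefore give
$h^-$ in terms of $\cA h^+$ and $\ell$. The equation left for $h^+$ has the
symmetric form
\begin{equation}
D(h^+)+W(h^+)+Q(h^+),\qquad
Q(h^+)=\sup_{q\ {\rm odd}}\big[2(q,\cA h^+)-D(q)-W(q)\big].
\label{schur}
\end{equation}
This form is equivalent to $\cE+W$, so the Riesz theorem applies.

Next we show that disturbances decay, by an energy argument of Saint-Venant
type \cite{Toupin}. Call a function $r$ \emph{localized} if
$N_j(r)\le Ce^{-\mu|j|}$, and a functional localized if
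$|\ell(\psi)|\le C\sum_je^{-\mu|j|}N_j(\psi)$. \emph{In the half-space, a
localized functional produces a solution $r$ that is a constant multiple of
$e$ plus a localized function. The same holds at each end of the unbounded
fluid, provided $\ell(e)=0$.}

Such a functional is bounded, by Eqs.~(\ref{chain}) and (\ref{anchor}), so $r$
exists. For $Z>d+2$, let $\theta(z)$ rise smoothly from 0 at $Z$ to 1 at
$Z+1$. Put $\tilde r=r-se$, with $s$ from Eq.~(\ref{poincare}) for
$J=[Z-1,Z+2]$ and $I=[Z-2,Z+3]$. Testing with $\theta\tilde r$ gives
\[
D(\theta\tilde r)=\ell(\theta\tilde r)
-B\big(\theta\tilde r,(1-\theta)\tilde r\big).
\]
The first term on the right is $O(e^{-\mu Z})$ by Eq.~(\ref{chain}). The
second involves only $J$, and is at most $CN_J(\tilde r)^2\le C\cE_I(r)$ in
size. The left side is at least $D_{[Z+1,\infty)}(r)$. Odd tests supported
beyond $Z+3$, together with Eq.~(\ref{gap}), bound
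$\|\cA r^+\|^2_{*[Z+3,\infty)}$ by $CD_{[Z+1,\infty)}(r)+Ce^{-\mu Z}$. Thus
$\Phi(Z)=\cE_{[Z,\infty)}(r)$ satisfies
\[
\Phi(Z+3)\le C\,[\Phi(Z-2)-\Phi(Z+3)]+Ce^{-\mu Z}.
\]
Each step of five diameters reduces $\Phi$ by the factor $C/(1+C)$, apart from
the exponentially small last term, so $\Phi$ decays exponentially. The $s_j$
therefore converge exponentially, and Eq.~(\ref{poincare}) completes the
argument.

\vspace*{0.3cm}

We now construct three special solutions. The first is the uniform gradient in
the unbounded fluid,
\[
h_1=ze+h_1^-({\bf v}),\qquad \rho_{2b}\cL h_1^-=-\cA(ze).
\]
The right side is independent of $z$ and orthogonal to the collision
invariants, so $h_1^-$ exists and the odd tests are satisfied. For even $\psi$
of compact support, $B(\psi,h_1)$ is translation invariant and so depends only
on $\int\psi\,dz$. The reflection $(z,v_z)\to(-z,-v_z)$ preserves this
integral and reverses $h_1$. Hence $B(\psi,h_1)=0$. It follows that the flux
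$\eta=B(\theta e,h_1)$ is the same for every step $\theta$ from 0 to 1.
Averaging over translates of $\theta$ shows that $\eta$ is the value of
$D(ze)+Q(ze)$ per unit length, which is positive.

The second solution lives in the half-space. Split $\psi$ by a partition of
unity on the unit scale, and compare $B$ with its bulk form on each piece far
from the wall. The coefficients differ by $O(e^{-\mu z})$, so
$\ell(\psi)=-B(\psi,h_1)$, summed over the pieces, is localized. Adding the
corresponding $r$ to $h_1$ gives a source-free solution
\begin{equation}
H=h_1+\zeta e+\text{localized},\qquad \phi=u_H .
\label{H}
\end{equation}
This defines $\zeta$ and $\phi$. Testing with $(1-\theta)e$ and moving the
step to infinity gives $W_0(e,H)=\eta$.

The third solution is the response of the unbounded fluid to $f=\chi$, the
normalized indicator of the averaging slab at the origin. Let $\sigma(z)$ be a
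smooth odd function equal to ${\rm sgn}\,z$ for $|z|>1$. The functional
$\int\chi u_\psi\,dz+B(\psi,\sigma h_1)/2\eta$ has compact support, and its
value on $e$ is $1-2\eta/2\eta=0$. By reflection symmetry the corresponding
$r$ has the same limit at both ends, which we subtract. We obtain
\[
H_0=-\sigma h_1/2\eta+\text{localized},\qquad u_{H_0}=-|z|/2\eta+S(z),
\]
which defines $S$.

It remains to join these pieces. Let $\bar H$ be the mirror image of $H$ at
the upper wall. For $f=0$, take $UH/(L+2\zeta)$ in the lower half of the
channel and $Ue-U\bar H/(L+2\zeta)$ in the upper half. For $U=0$ and the
source $\chi(z-z_0)$, with $z_0$ in the central half, take $A_-H$ below $L/8$
and $A_+\bar H$ above $7L/8$. In between take
\[
H_0(z-z_0)+\tfrac12(A_--A_+)\,h_1(z-z_0)+A_-(z_0+\zeta)\,e ,
\]
where $A_\pm$ are evaluated at $z_0$. Because $A_-+A_+=1/\eta$ and
$A_-(z_0+\zeta)=A_+(L-z_0+\zeta)$, adjacent pieces agree to $O(e^{-\mu L})$ at
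the joins. We connect them by smooth cutoffs. Each piece grows at most
linearly, and solves an equation whose coefficients are within $O(e^{-\mu L})$
of those of the channel. By Eqs.~(\ref{chain}) and (\ref{anchor}) the residual
is exponentially small, and so is the error in $u_h$ in $L^2(0,L)$. This
proves the Couette term of Eq.~(\ref{main}) and the formula for
$\tau=W_0(e,h)$. It also shows that the response $h_\chi$ to the slab source
has the profile $A_-\phi(z)+S(z-z_0)$ for $z<z_0$ and
$A_+\phi(L-z)+S(z-z_0)$ for $z>z_0$, with the same accuracy.

Finally, put $h^\dagger=h^+-h^-$. Equation (\ref{weak}) has the reciprocity
property $B(\psi,h)=B(h^\dagger,\psi^\dagger)$. If $h$ is the solution for an
arbitrary $f$ and $U=0$, then
\[
\bar u(z_0)=B(h^\dagger,h_\chi)=B(h_\chi^\dagger,h)=\int dz\,f\,u_{h_\chi}.
\]
This completes the proof of Eq.~(\ref{main}).

\vspace*{0.3cm}

Equation (\ref{main}) states precisely how far $\zeta$ is transferable. In
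Couette flow the measured slip length is independent of $L$ up to
exponentially small terms. Now let $f=\rho g(z)$, with any bounded
acceleration $g$. Replacing $\rho\phi$ by $\rho_b(z+\zeta)$ and dropping $S$
turns Eq.~(\ref{main}) into the Navier--Stokes solution with slip length
$\zeta$. These replacements change $\bar u$ by at most $C\sup|g|$. By
comparison, the scale of the flow is $gL^2$ and that of the slip velocity is
$gL$. One slip length therefore serves for all such flows. For uniform gravity
the integrals can be done, and with exponential accuracy
\begin{equation}
\bar u=\frac{\rho_bg}{\eta}
\left[\frac{z(L-z)}2+\frac{\zeta L}2+\beta\right],\qquad
\beta=\int_0^\infty\!\left[\frac{\rho\phi}{\rho_b}-z-\zeta\right]dz
+\eta\int_{-\infty}^{\infty}\! S\,dz .
\label{beta}
\end{equation}
The ratio of the extrapolated velocity to its gradient at $z=0$ is thus
\begin{equation}
\zeta_g=\zeta+2\beta/L .
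\label{zg}
\end{equation}
If one instead uses the point $z=-\zeta_g'$ at which the parabola vanishes, as
in Ref.~\cite{CKB}, then $(L+2\zeta_g')^2=(L+2\zeta)^2+4(2\beta-\zeta^2)$.

Equation (\ref{beta}) is the dense-fluid counterpart of the reciprocity
identities of Ref.~\cite{TH}. Its last term is the same for all walls. Once
that bulk constant is known, a Couette simulation predicts the gravity-driven
flow with no adjustable parameter. Each layer enters through its mass current
$\rho\phi$, so a layer locked to the wall adds nothing to this current,
however dense it is. This suggests why strong adsorption did not spoil the
agreement found in Ref.~\cite{CKB}. A Navier condition of length $\zeta_w$
imposed at a plane $z_w$, as in Ref.~\cite{BB}, reproduces both flows if and
only if
\begin{equation}
\zeta_w^2=\zeta^2-2\beta,\qquad z_w=\zeta_w-\zeta .
\label{zw}
\end{equation}

\vspace*{0.3cm}

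We turn to the link between slip and the organization of the fluid. Consider
the flow problem with $\gamma=0$. Let
$\eta_0=\av{v_xv_z\cL^{-1}v_xv_z}$ be the viscosity of the dilute gas, and
define
\begin{equation}
\tilde\eta(z)=\eta_0\frac{[\rho(z)+\omega(z)]^2}{n(z)}
+\frac{\omega(z)}{\sqrt\pi},\qquad
\omega(z)=\int d{\bf k}\,k_x^2k_z^2\,\rho_2 .
\end{equation}
\emph{For every admissible scattering law and layering profile,}
\begin{equation}
\zeta\ge\frac\eta\lambda
-\int_0^\infty\left[\frac{\tilde\eta(z)}\eta-1\right]dz .
\label{bound}
\end{equation}
The right side contains only $\eta_0$, the equilibrium structure, and one
moment $\lambda$ of the scattering law. The function $\tilde\eta$ resembles
the local viscosities of Ref.~\cite{Davis}, but here it yields an exact
inequality.

To prove it, test the Couette problem with $h$ and with $e$. This shows that
$\tau U$ is the total dissipation. By Eq.~(\ref{schur}) it obeys the minimum
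principle
\begin{equation}
\tau U=\min_{p\ {\rm even}}\big[D(p)+Q(p)+W_0(p)+W_L(p-Ue)\big].
\label{min}
\end{equation}
Choose $p=(z+s)e$ and $U=L+2s$. Each wall contributes $\lambda s^2$. We have
$\hat p'-\hat p=k_xk_z(a-b)$ and $\av{|a-b|^3}=8/\sqrt\pi$, so
$D(p)=\pi^{-1/2}\int\omega\,dz$. In Eq.~(\ref{A}), the symmetry between the
partners allows us to replace $\hat\psi$ by $2\psi$. Write
$\hat p'=(z+s)\hat e+k_zv_{*x}'$. The first part cancels the $G$ term. In the
second, the average of $(a-b)v'_{*x}$ over ${\bf v}_*$ is $k_xa^2$. Hence
$\cA p=(\rho+\omega)v_xv_z$, and Eq.~(\ref{local}) gives
$Q(p)\le\eta_0\int(\rho+\omega)^2n^{-1}dz$. In the bulk, where $n=\rho_{2b}$
and $\omega=4\pi\rho_{2b}/15$, the same calculation gives $\tilde\eta=\eta$,
which is Enskog's formula \cite{CC}. Altogether,
\[
\frac{\eta(L+2s)^2}{L+2\zeta}\le
2\lambda s^2+\eta L+2\int_0^\infty(\tilde\eta-\eta)\,dz+o(1).
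\]
The left side is $\eta(L+4s-2\zeta)+o(1)$. Setting $s=\eta/\lambda$ and
letting $L\to\infty$ proves Eq.~(\ref{bound}).

\vspace*{0.3cm}

The bound is asymptotically sharp for nearly specular walls. For Maxwell's
wall in the flow problem, $K=\alpha/(2-\alpha)$ and
$\lambda=K\rho(0)\sqrt{2/\pi}$. Let $\Gamma=\int_0^\infty(\rho-\rho_b)\,dz$ be
the adsorption. \emph{At fixed equilibrium structure, and uniformly for
$0<\alpha\le1$,}
\begin{equation}
\zeta=\frac{2-\alpha}{\alpha}\sqrt{\frac\pi2}\,\frac{\eta}{\rho(0)}+O(1),
\qquad \beta=\frac{\Gamma}{\rho_b}\,\zeta+O(1).
\label{maxwell}
\end{equation}
For the proof write $H=h_1+(\eta/\lambda)e+r$. Since $h_1^+$ vanishes at the
wall, $W_0(\psi,h_1)=0$. The source of $r$ is
\[
\ell(\psi)=-B(\psi,h_1)-\eta\,W_0(\psi,e)/\lambda .
\]
It does not depend on $\alpha$, it is localized by Eq.~(\ref{trace}), and
$\ell(e)=\eta-\eta=0$. Equation (\ref{chain}) then gives
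$|\ell(\psi)|\le C\cE(\psi)^{1/2}$, so $\cE(r)$ is bounded uniformly in
$\alpha$. Testing with $e$ gives $W_0(e,r)=0$. The first inequality in
Eq.~(\ref{anchor}) involves the wall only through $W_0/\lambda$, so it bounds
$s_0$ uniformly as well. The decay argument does not involve $K$. Hence
$\zeta-\eta/\lambda$ is bounded and $\phi-z-\zeta$ decays exponentially, both
uniformly in $\alpha$. Substitution in Eq.~(\ref{beta}) gives the result for
$\beta$.

Integrating Eq.~(\ref{ybg}) gives the contact theorem
$\rho(0)=P-\int_0^d\rho F\,dz$, where $P=\rho_b+2\pi\rho_{2b}/3$ is the
pressure. An attractive wall thus has a higher contact density than a purely
hard one, and less slip at small $\alpha$. This is the trend seen in
Ref.~\cite{CKB}. The first of Eqs.~(\ref{maxwell}) also gives the dependence
of friction on the wall density and on $\alpha$ that was observed in
hard-sphere MD \cite{Corral}. The second shows that $\beta\ne0$ at small
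$\alpha$ whenever $\Gamma\ne0$, so the correction in Eq.~(\ref{zg}) is really
present. Its relative size tends to $2\Gamma/\rho_bL$, the fractional excess
mass in the channel. Finally, Eq.~(\ref{zw}) with $\zeta_w>0$ gives
$z_w\to-\Gamma/\rho_b$ as $\alpha\to0$. This is the Gibbs dividing plane, as
proposed in Ref.~\cite{Herrero}.

\vspace*{0.3cm}

In summary, the viscous and thermal slip lengths of a dense layered Enskog
fluid are properties of a single interface. One half-space profile fixes the
effect of that interface under arbitrary planar driving, including the $1/L$
difference between Couette and gravity-driven flow, and the equilibrium layers
bound the viscous slip from below. These are theorems about a linearized
kinetic equation for hard spheres. They do not cover chain molecules or
attractions within the fluid. The constants depend on density, so they also do
not cover channels narrower than the mean free path. Correlated collisions,
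which Enskog's equation omits, can produce long-ranged wall effects
\cite{NKD}, and the exponential accuracy need not survive them.

\end{document}
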